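\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\V{\mathcal{V}}
\def\X{\mathcal{X}}
\def\F{\mathcal{F}}
\def\P{{\mathbf P}}
\def\PP{\mathbb{P}}
\DeclareMathOperator{\Row}{Row}

\begin{document}
\title{The emission distributions that guarantee\\ the existence of Viterbi processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Viterbi alignment of a hidden Markov model (HMM) is a most probable hidden path given
the first $n$ observations. Lember and Koloydenko showed that it has a limit as
$n\to\infty$ by constructing barriers, which are blocks of observations that force the
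alignment through a given state. They assumed a dominance condition, which links the
emission densities to the transition matrix, and a cluster condition on the supports. We
replace both by conditions that cannot be weakened. Call the densities $f_1,\ldots,f_K$
balanced if $\max_{i\in I}c_if_i=\max_{j\in J}c_jf_j$ almost everywhere for some partition
$I,J$ of the states and some positive constants $c_i$. If the densities are not balanced,
then barriers exist if and only if Kaijser's subrectangularity condition holds. For
densities with a common support, this covers every irreducible aperiodic chain. If the
densities are balanced and $K\ge3$, then for some strictly positive transition matrix there
is almost surely no limiting alignment, however ties are broken. The densities that
guarantee strong barriers are characterized as well.
\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{C}{onsider} a stationary, irreducible and aperiodic Markov chain
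$Y=(Y_t)_{t\ge1}$ on $S=\{1,\ldots,K\}$, $K\ge2$, with transition matrix $\PP=(p_{ij})$ and
marginal distribution $\pi$. Given $Y$, the observations $X_1,X_2,\ldots$ are independent,
and $X_t$ has the \emph{emission distribution} $P_l$ when $Y_t=l$. These distributions live
on an arbitrary measurable space $\X$ and have finite densities $f_l$ with respect to a
$\sigma$-finite measure. We put $\mu=(P_1+\cdots+P_K)/K$. The terms \emph{almost every}
(a.e.), \emph{null} and \emph{positive measure} refer to $\mu$ and its powers $\mu^n$. In
particular, $\max_lf_l>0$ a.e.

For observations $x_{1:n}=(x_1,\ldots,x_n)$, the \emph{Viterbi alignments} are the maximizers
over $q\in S^n$ of
\[
\Lambda(q;x_{1:n})=\pi_{q_1}f_{q_1}(x_1)\prod_{t=2}^np_{q_{t-1}q_t}f_{q_t}(x_t).
\]
We write $\V(x_{1:n})$ for the set of them. A sequence $v\in S^\infty$ is an \emph{infinite
alignment} of $x_{1:\infty}$ if, for each $t$ and all sufficiently large $n$, some element of
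$\V(x_{1:n})$ begins with $v_{1:t}$. An infinite alignment of $X$, when there almost surely
(a.s.) is one, is called a \emph{Viterbi process}. Its existence is the starting point for
the asymptotic study of Viterbi segmentation and training \cite{AVT}.

Since one new observation can alter the whole alignment, existence needs proof. The usual
tool is a \emph{barrier}, a block of observations inside which the alignment can be routed
through a prescribed state, whatever is observed before and after. In this paper we
determine exactly which emission distributions guarantee barriers, and which guarantee a
Viterbi process, regardless of the values of the transition probabilities.

\subsection{Earlier work and the contribution of this paper}\label{sec:earlier}
The first existence results are due to Caliebe and R\"osler \cite{CR,Cal}. For general $K$,
Lember and Koloydenko \cite[Lemmas 3.1 and 3.2]{LK} constructed a product set of separated
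barriers having positive probability. They made two assumptions. The \emph{dominance
condition} is that, with $p^*_l=\max_jp_{jl}$,
\begin{equation}\label{eq:dom}
\mu\Bigl\{x:\ p^*_lf_l(x)>\max_{i\ne l}p^*_if_i(x)\Bigr\}>0\qquad\text{for every }l\in S.
\end{equation}
The \emph{cluster condition}, recalled in \S\ref{sec:main}, concerns the zeros of $\PP$ and
of the densities. Lember and Sova \cite[Cor.~4.1]{LS} kept \eqref{eq:dom}, relaxed the notion
of a cluster, and obtained strong barriers. To our knowledge this is the most general
explicit result for HMMs; see also \cite{LSreg}. Their theorems for pairwise Markov models
assume that blocks of observations with suitable dominance properties are given. For $K=2$
much more is known: if $P_1\ne P_2$, then strong barriers exist for every positive $\PP$
\cite{K2}. Continuous state spaces, which we do not consider, are treated in
\cite{ChR,WJD}.

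We find the exact form of the two-state theorem for every $K$. Condition \eqref{eq:dom} is
replaced by the requirement that the densities be \emph{not balanced}, which does not
involve $\PP$. The cluster condition is replaced by the subrectangularity condition of
Kaijser \cite{Kai}, a version of which is also among the hypotheses in \cite{LS}. Under these
weaker assumptions we obtain the full conclusion of \cite{LK}. If the densities are
\emph{not tied}, which still follows from \eqref{eq:dom}, the barriers are strong. We then
prove a converse for each of the three conditions. In particular, any pairwise distinct
Gaussian or Gaussian mixture densities yield strong barriers for every irreducible aperiodic
chain.

Several ideas come from max-plus algebra. Being balanced and being tied are linear
dependence in the sense of Gondran and Minoux \cite{GM} and tropical linear dependence
\cite{AGG}, respectively, except that we require all coefficients to be positive. The role
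of products of rank one in the theory of random max-plus matrices was established by
Mairesse \cite{Mai}. Merlet \cite{Mer1} proved that such products exist generically, whereas
we need them for every $\PP$. The invariant vector in \S\ref{sec:inv} is a version of a
fixed point theorem of Merlet \cite{Mer2}; we prove the form that we use. Minimizing a
combinatorial quantity over words, as in \S\ref{sec:origins} and \S\ref{sec:necR}, is
a device familiar from symbolic dynamics \cite{AQ}. The main new step is
\S\ref{sec:relation}, which turns the failure of optimal paths to merge into an identity
between the emission densities.

\subsection{Organization of the paper}
Nodes and barriers are recalled in \S\ref{sec:con}, together with two elementary lemmas.
The results are stated in \S\ref{sec:exist} and followed there by examples and a
counterexample. The proofs are in \S\ref{sec:proof}, and \S\ref{sec:end} discusses what
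remains open.

\section{Construction}\label{sec:con}
\subsection{Words and their matrices}
From now on, matrices and vectors are nonnegative and are multiplied by the rule
$(NN')_{ij}=\max_kN_{ik}N'_{kj}$. Inequalities and maxima between them are taken entrywise.
The \emph{support} of a matrix or vector is the set of positions of its positive entries.

Elements of $\X$ are \emph{letters}, and elements of $\X^n$ are \emph{words}. A set of words
has positive measure if its intersection with some $\X^n$, $n\ge1$, does. Let $D(x)$ be the
diagonal matrix with entries $f_j(x)$, and put
\[
A(x)=\PP D(x),\qquad A(x_{1:n})=A(x_1)\cdots A(x_n).
\]
The \emph{weight} of a path $y_{0:n}\in S^{n+1}$ on the word $w=x_{1:n}$ is
$\prod_{t=1}^np_{y_{t-1}y_t}f_{y_t}(x_t)$. Thus $A(w)_{ij}$ is the largest weight of a path
from $i$ to $j$. A path is \emph{optimal} if its weight is positive and equals
$A(w)_{y_0y_n}$. By irreducibility,
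\begin{equation}\label{eq:connect}
\text{for all $i,j\in S$, the words with $A(w)_{ij}>0$ have positive measure.}
\end{equation}

\subsection{Nodes and barriers}
The following notions are those of \cite{LK}, with `strong' understood as in \cite{LS}. Let
\[
\delta_u(l)=\max_{q\in S^u,\ q_u=l}\Lambda(q;x_{1:u}),\qquad
p^{(r)}_{ij}(u)=\bigl(A(x_{u+1:u+r})\PP\bigr)_{ij},
\]
with $p^{(0)}_{ij}(u)=p_{ij}$.

\begin{definition}
The observation $x_u$ is an \emph{$l$-node of order $r$} if
\begin{equation}\label{eq:node}
\delta_u(l)p^{(r)}_{lj}(u)\ge\delta_u(i)p^{(r)}_{ij}(u)\qquad\text{for all }i,j\in S.
\end{equation}
The node is \emph{strong} if \eqref{eq:node} is strict whenever $i\ne l$ and the left side is
positive. A word $w$ of length $M>r$ is a \emph{(strong) $l$-barrier of order $r$} if
$x_{n+M-r}$ is a (strong) $l$-node of order $r$ whenever $n\ge1$ and $x_{n+1:n+M}=w$. The
barriers in a set $B\subset\X^M$ are \emph{separated} if $x_{i+1:i+M}\in B$,
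$x_{j+1:j+M}\in B$ and $i\ne j$ imply $|i-j|>r$.
\end{definition}

We obtain barriers from a property that does not refer to the past. Let $1\le k\le M$. A word
$w$ of length $M$ with $A(w)\ne0$ is an \emph{$(l,k)$-funnel} if, whenever $A(w)_{ij}>0$, some
optimal path from $i$ to $j$ has $y_k=l$. The funnel is \emph{strong} if every optimal path
has $y_k=l$.

\begin{lemma}\label{lem:funnel}
A (strong) $(l,k)$-funnel of length $M$ is a (strong) $l$-barrier of order $M-k$.
\end{lemma}
\begin{IEEEproof}
Let $x_{n+1:n+M}=w$ and $u=n+k$. Then $\delta_u(i)p^{(M-k)}_{ij}(u)$ is the maximum, over
paths $y_{0:M}$ with $y_k=i$, of $\delta_n(y_0)p_{y_Mj}$ times the weight of $y$ on $w$. Fix
$j$ and maximize over $i$ as well. If the result is zero, there is nothing to prove.
Otherwise every maximizing path is optimal, so it can be replaced by an optimal path with
the same endpoints and $y_k=l$. If the funnel is strong, the path itself has $y_k=l$.
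\end{IEEEproof}

\subsection{Cuts and the infinite alignment}
A word $w$ is a \emph{cut} if $A(w)$ is nonzero and of the form $A(w)_{ij}=\alpha_i\beta_j$.
A word that contains a cut as a contiguous block is itself a cut, unless its matrix is zero.
Let $v^{(n)}$ be the first element of $\V(X_{1:n})$ in the left-to-right lexicographic order.

\begin{lemma}\label{lem:cut}
If the cuts have positive measure, then $v^{(n)}$ converges coordinatewise a.s.\ to a
Viterbi process $V$. Moreover, there are constants $C_0<\infty$ and $\beta_0<1$ such that,
for all $t,n\ge1$,
\begin{equation}\label{eq:exp}
\P\bigl(v^{(n')}_{1:t}\ne V_{1:t}\ \text{for some }n'\ge t+n\bigr)\le C_0\beta_0^n.
\end{equation}
\end{lemma}
\begin{IEEEproof}
There is a set $E\subset\X^{n_0}$ of cuts, of positive measure, on which one fixed path
$y_{0:n_0}$ has positive weight. Hence $\P(X_{s+1:s+n_0}\in E\mid Y_s=y_0)>0$. By
irreducibility there is an $\eta>0$ with the following property: given the history of $(X,Y)$
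up to any time, the next $K+n_0$ observations contain a word of $E$ with probability at least
$\eta$. So $X_{t+1:t+n}$ contains no such word with probability at most
$(1-\eta)^{\lfloor n/(K+n_0)\rfloor}$.

Suppose that $X_{s+1:s+n_0}$ is a cut with matrix $(\alpha_i\beta_j)$, and let $n'\ge s+n_0$.
The largest likelihood of an element of $S^{n'}$ beginning with $q\in S^s$ is
$\Lambda(q;X_{1:s})\alpha_{q_s}\gamma$, where $\gamma$ does not depend on $q$ and is a.s.\
positive. Therefore $v^{(n')}_{1:s}$ is the first maximizer of
$\Lambda(q;X_{1:s})\alpha_{q_s}$, whatever $n'$ is. Both claims follow.
\end{IEEEproof}

\section{Existence}\label{sec:exist}
\subsection{Balanced densities and main results}\label{sec:main}
\begin{definition}
The emission densities are \emph{balanced} if there are constants $c_1,\ldots,c_K>0$ and a
partition of $S$ into nonempty sets $I$ and $J$ such that
\begin{equation}\label{eq:bal}
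\max_{i\in I}c_if_i(x)=\max_{j\in J}c_jf_j(x)\qquad\text{for a.e. }x.
\end{equation}
They are \emph{tied} if there are constants $c_1,\ldots,c_K>0$ such that, for a.e.\ $x$, the
maximum of $c_if_i(x)$ over $i\in S$ is attained at least twice.
\end{definition}

Balanced densities are tied. Densities that satisfy \eqref{eq:dom} are not tied. Indeed,
given $c$, choose $l$ to maximize $c_l/p^*_l$. Then $l$ is the only maximizer of $c_if_i(x)$
on the set in \eqref{eq:dom}.

Kaijser's condition \cite{Kai} takes the following form here.
\begin{quote}
\textbf{(R)}\quad The words $w$ for which the support of $A(w)$ is a nonempty rectangle
$R\times C\subset S\times S$ have positive measure.
\end{quote}
Following \cite{LS}, call $C\subset S$ a \emph{cluster} if the letters with
$\{i:f_i(x)>0\}=C$ have positive measure. Every cluster in the sense of \cite{LK} is one.
Condition (R) depends only on the clusters and on the support of $\PP$, so it can be checked
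in finitely many steps. The cluster condition asks that some power, say the $n$th, of
$(p_{ij})_{i,j\in C}$ be strictly positive for some cluster $C$. It implies (R), since a word
of $n+1$ letters as above has support $R\times C$, where $R$ consists of the states having a
transition into $C$. Condition (R) holds whenever $\PP$ is strictly positive. It holds for
\emph{every} irreducible aperiodic $\PP$ if $\min_if_i>0$ on a set of positive measure.

\begin{theorem}\label{thm:main}
Suppose that the emission densities are not balanced and that (R) holds. Then there exist
integers $M>r\ge0$, a state $l$, a set $B=B_1\times\cdots\times B_M\subset\X^M$ of separated
$l$-barriers of order $r$, and a sequence $q_{1:M}\in S^M$ with $q_{M-r}=l$, such that
\begin{equation}\label{eq:pos}
\P(X_{1:M}\in B,\ Y_{1:M}=q_{1:M})>0.
\end{equation}
The alignments $v^{(n)}$ converge a.s.\ to a Viterbi process, and \eqref{eq:exp} holds. If
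the densities are not tied, the barriers can be taken to be strong.
\end{theorem}

The first assertion is the conclusion of \cite[Lemmas 3.1 and 3.2]{LK}, on which the
piecewise construction of the Viterbi process in \cite{AVT,LK} rests. The next theorem gives
the converses.

\begin{theorem}\label{thm:conv}
\begin{itemize}
\item[(a)] If (R) fails, then a.s.\ no observation is a node of any order.
\item[(b)] If the densities are balanced, then there is a strictly positive $\PP$ for which
a.s.\ no observation is a node of any order. If $K\ge3$, this $\PP$ can be chosen so that,
in addition, $X$ a.s.\ has no infinite alignment.
\item[(c)] If the densities are tied, then there is a strictly positive $\PP$ for which
a.s.\ no observation is a strong node of any order.
\end{itemize}
\end{theorem}

Together the two theorems give the following characterization.

\begin{corollary}\label{cor:iff}
For $K\ge3$ emission densities, the following are equivalent.
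\begin{itemize}
\item[(i)] The densities are not balanced.
\item[(ii)] For every irreducible aperiodic $\PP$ satisfying (R), barriers occur with
positive probability and a Viterbi process exists.
\item[(iii)] For every strictly positive $\PP$, a node occurs with positive probability.
\item[(iv)] For every strictly positive $\PP$, an infinite alignment exists with positive
probability.
\end{itemize}
For $K=2$, statements (i)--(iii) are equivalent. For every $K\ge2$, strong barriers occur with
positive probability for all $\PP$ as in (ii) if and only if the densities are not tied.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses compactness. When $\PP$ is positive and
\eqref{eq:dom} holds with \emph{arbitrary} positive constants in place of the $p_l^*$, a short
barrier can be written down. As in \cite{LK}, it follows a cycle of states, but the cycle is
chosen differently.

\begin{proposition}\label{prop:explicit}
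Let $p=\min_{i,j}p_{ij}>0$. Suppose that for some $c_1,\ldots,c_K>0$ and $\epsilon\in(0,1)$
all the sets
\[
\X_l=\Bigl\{x:\ \max_{i\ne l}c_if_i(x)<(1-\epsilon)c_lf_l(x)\Bigr\},\qquad l\in S,
\]
have positive measure. Let $s_1,\ldots,s_L$ be a simple cycle that maximizes the geometric
mean of $p_{ij}/c_j$ over its edges, and extend $s$ periodically. Let $n$ be the least multiple
of $L$ with $(1-\epsilon)^n<p^3$. Then every word in
$\X_{s_1}\times\cdots\times\X_{s_{2n+2}}$ is a strong $s_{n+1}$-barrier of order $n+1$. Its
length is at most $6\epsilon^{-1}\log(1/p)+2K+2$.
\end{proposition}

\subsection{Examples}
\begin{example}[Continuous likelihood ratios]
Suppose that $\{x:f_i(x)=\theta f_j(x)>0\}$ is null for all $i\ne j$ and $\theta>0$. Then the
densities are not tied. This applies to pairwise distinct real-analytic densities on a
connected open subset of $\mathbb{R}^D$, such as Gaussian densities and their finite
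mixtures. Analytic densities are positive a.e., so they yield strong barriers for every
irreducible aperiodic $\PP$. By contrast, for $N(-1,1)$, $N(0,1)$, $N(1,1)$ condition
\eqref{eq:dom} fails whenever $\sqrt e\,p_2^*\le\min(p_1^*,p_3^*)$.
\end{example}

\begin{example}[Two and three states]
For $K=2$, both `balanced' and `tied' mean $P_1=P_2$. Also (R) always holds, since either
$\min_if_i>0$ on a set of positive measure, or $A(x)$ has just one nonzero column for a.e.\
$x$. We thus recover the existence theorem of \cite{K2}.

For $K=3$, the densities are balanced exactly when, after relabelling,
$f_1=\max(af_2,bf_3)$ a.e.\ for some $a,b>0$. Let $\X=\{1,2,3\}$, $f_i(i)=1/5$, and
$f_i(x)=2/5$ for $x\ne i$, a standard example in \cite{AGG}. These densities are tied, with all
$c_i=1$. They are not balanced: the letter $1$ would force $\max(a,b)=1/2$, and the identity
would then fail at the letter $2$. So they yield barriers for every irreducible aperiodic
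$\PP$, but not always strong ones.
\end{example}

\begin{example}[Finite alphabets]
Let $\X=\{1,\ldots,n\}$ and let all $f_i(x)$ be positive. If \eqref{eq:bal} holds with
nonnegative constants that are not all zero, then the zero constants can be replaced by small
positive ones. So the densities are balanced exactly when they are dependent in the sense of
Gondran and Minoux. By \cite{GM} (see \cite[Cor.~6.12 and 6.13]{AGG}), this is always the
case when $n<K$. When $n=K$, it is the case if and only if the maximum of
$\prod_if_i(\sigma(i))$ over even permutations $\sigma$ equals the maximum over odd ones.
\end{example}

\subsection{A counterexample}
An example in \cite{LK} shows that \eqref{eq:dom} alone does not produce nodes. We show that
it does not produce an infinite alignment either. Hence (R) cannot be omitted from any
assertion of Theorem~\ref{thm:main}.

\begin{example}\label{ex:five}
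Let $K=5$ and $\tau\in[1/3,2/3]$, and call $\{1,2,4\}$ and $\{3,5\}$ the two \emph{lanes}.
Let the rows of $\PP$ be
\[
(\tau/2,\ \tau/2,\ 0,\ 0,\ 1-\tau)\quad\text{for states }1,2,4,\qquad
(0,\ 0,\ 1/2,\ 1/2,\ 0)\quad\text{for states }3,5.
\]
The chain is irreducible and aperiodic. An observation is a pair $(\xi,\zeta)$. States $1,2,3$
emit $\xi=0$, and states $4,5$ emit $\xi=1$. State $k$ emits $\zeta=k$ with probability
$\epsilon$, each other value in $\{1,\ldots,5\}$ with probability $\epsilon^2$, and $\zeta=0$
otherwise. Since all $p^*_k\ge1/6$, condition \eqref{eq:dom} holds for $0<\epsilon<1/6$.

The value of $\xi$ tells whether the lane has just changed. A path of positive likelihood is
therefore either always in the lane of $Y$ or always in the other lane. Let $\Delta_n$ be the
largest log-likelihood of a path of length $n$ of the first kind, minus that of the second
kind. Then $\Delta_n-\Delta_{n-1}$ is a function of $(X_n,Y_n)$. When $\zeta=0$, its values in
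states $1,\ldots,5$ are
\[
\log\tau,\quad\log\tau,\quad-\log\tau,\quad-\log(2-2\tau),\quad\log(2-2\tau).
\]
We have $\pi_1+\pi_2=\tau/(3-2\tau)$ and $\pi_3=\pi_4=\pi_5=(1-\tau)/(3-2\tau)$. So the mean
increment is
\[
\frac{(2\tau-1)\log\tau}{3-2\tau}+O\bigl(\epsilon\log(1/\epsilon)\bigr).
\]
For a fixed small $\epsilon$, the mean is continuous in $\tau$, positive at $1/3$ and negative
at $2/3$. Choose $\tau$ so that it vanishes. Along the successive visits of the finite Markov
chain $(X,Y)$ to the point $((0,0),3)$, the sequence $\Delta_n$ is then a random walk with
centered steps. A step equals $-\log\tau\ne0$ with positive probability. Hence a.s.\
$\limsup\Delta_n=\infty$ and $\liminf\Delta_n=-\infty$. Each lane is thus, for infinitely many
$n$, the lane in which all of $\V(X_{1:n})$ begins, and no infinite alignment exists.
\end{example}

\section{Proof of the main results}\label{sec:proof}
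\subsection{Proof of Theorem~\ref{thm:main}}
The proof has ten parts. Parts 1--3 use (R) to find a vector $g$ and a matrix $W$ such that
$W$ restores $g$, up to a scalar, whatever has been observed in between. Parts 4--7 show that
either cuts have positive measure or the densities are balanced. Parts 8--10 build the set
$B$ from cuts.

\subsubsection{The set $\Sigma$}\label{sec:sigma}
For matrices or vectors $N,N'$ and $\kappa>1$, write $N'\approx_\kappa N$ if
$\kappa^{-1}N\le\theta N'\le\kappa N$ for some $\theta>0$. This implies that $N$ and $N'$ have
the same support. Let $\Sigma$ consist of the nonzero $K\times K$ matrices $N$ such that, for
every $\kappa>1$, the words with $A(w)\approx_\kappa N$ have positive measure. It has the
following properties, none of which needs the hypotheses of the theorem.
\begin{itemize}
\item $\Sigma$ is closed under multiplication by positive scalars. It contains the limit of
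any convergent sequence in $\Sigma$ whose terms have the same support as that limit.
\item $\Sigma\cup\{0\}$ is closed under products, because $A(w)\approx_\kappa N$ and
$A(w')\approx_\kappa N'$ imply $A(ww')\approx_{\kappa^2}NN'$.
\item $A(w)\in\Sigma\cup\{0\}$ for a.e.\ word $w$ of each length. Indeed, the matrices with a
given nonempty support form a separable metric space. Each point of it outside $\Sigma$ has a
neighborhood that contains $A(w)$ only for a null set of words, and countably many such
neighborhoods cover all these points.
\item For all $i,j$ there is an $N\in\Sigma$ with $N_{ij}>0$, by the previous property and
\eqref{eq:connect}.
\end{itemize}

\subsubsection{A minimal cone}
By (R), some $H\in\Sigma$ has a rectangular support $R\times C$. Let $L$ be the largest ratio
of two positive entries of $H$. Let $\Gamma$ consist of the matrices in $\Sigma$ with support
$R\times C$ in which any two positive entries of the same row, or of the same column, have
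ratio at most $L$. The set $\Gamma_1$ of those with largest entry $1$ is nonempty. It is
compact, since their positive entries lie in $[L^{-2},1]$. For $W\in\Gamma$ and $N\in\Sigma$,
the product $WNW$ is nonzero exactly when $N$ has a positive entry in $C\times R$. In that
case $WNW\in\Gamma$: the left factor $W$ bounds the ratios within columns, and the right
factor bounds those within rows.

For $W\in\Gamma$ let $\Row(W)=\{zW:z\in[0,\infty)^K\}$. This is the closed cone generated by the
rows of $W$ under maxima and nonnegative multiples. As $Q$ runs through a chain of such
cones, the sets $\{W\in\Gamma_1:\Row(W)\subset Q\}$ are nonempty, compact and nested, so they
have a common element. By Zorn's lemma we can therefore fix $W\in\Gamma$ for which
$Q=\Row(W)$ is minimal under inclusion. Since $\Row(WNW)\subset Q$, minimality gives
\begin{equation}\label{eq:onto}
\{zNW:\ z\in Q\}=Q\qquad\text{whenever }N\in\Sigma,\ WNW\ne0.
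\end{equation}

\subsubsection{An invariant vector}\label{sec:inv}
Let $g^1,\ldots,g^d$ be a minimal collection of rows of $W$ that generates $Q$. These vectors
have support $C$, and no two of them are proportional. Put
$\rho(a,b)=\max_{j\in C}g^a_j/g^b_j$. After dividing each $g^a$ by
$(\prod_b\rho(a,b))^{1/d}$ and recomputing $\rho$, we may assume that
\begin{equation}\label{eq:norm}
\prod_{b=1}^d\rho(a,b)\quad\text{does not depend on }a.
\end{equation}
It follows that
\begin{equation}\label{eq:anti}
g^a\le g^{a'}\quad\text{only if }a=a'.
\end{equation}
Indeed, $g^a\le g^{a'}$ with $a\ne a'$ would give $\rho(a,b)\le\rho(a',b)$ for all $b$, with
strict inequality for $b=a$.

Put $g=\max_ag^a$. We claim that for every $N\in\Sigma$ with $gNW\ne0$ there are a number
$\theta>0$ and a permutation $\sigma$ such that
\begin{equation}\label{eq:inv}
g^aNW=\theta g^{\sigma(a)}\quad\text{for all }a,\qquad\text{and hence}\qquad gNW=\theta g.
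\end{equation}
Such an $N$ has a positive entry in $C\times R$, so \eqref{eq:onto} applies. Thus there are
nonnegative $d\times d$ matrices $G,G'$ with
\[
g^aNW=\max_bG_{ab}\,g^b,\qquad g^b=\max_aG'_{ba}\,g^aNW.
\]
Then $g^b=\max_{b'}(G'G)_{bb'}g^{b'}$, so $(G'G)_{bb}\le1$. If this inequality were strict,
$g^b$ would be generated by the other vectors. Hence for each $b$ there is an $a$ with
$G'_{ba}G_{ab}=1$, and
\[
G_{ab}\,g^b\le g^aNW\le g^b/G'_{ba}=G_{ab}\,g^b.
\]
Different $b$ give different $a$. Therefore $g^aNW=\theta_ag^{\sigma(a)}$ for a permutation
$\sigma$ and positive numbers $\theta_a$.

Multiplying $g^a\le\rho(a,b)g^b$ by $NW$ yields
$\theta_a\rho(\sigma(a),\sigma(b))\le\theta_b\rho(a,b)$. The two sides have the same product
over all pairs $(a,b)$, so all these inequalities are equalities. Taking the product over $b$
alone and using \eqref{eq:norm}, we get $\theta_a^d=\prod_b\theta_b$. So $\theta_a$ does not
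depend on $a$, which proves \eqref{eq:inv}.

\subsubsection{Origins of optimal paths}\label{sec:origins}
For any $K\times K$ matrix $N$ and any $j$ with $(gN)_j>0$, define the nonempty set
\[
T_j(N)=\{i:\ g_iN_{ij}=(gN)_j\}.
\]
For $N=A(w)$, it lists the starting states of the best paths to $j$ when the initial scores
are $g$. If $(gNN')_j>0$, then directly from the definition
\begin{equation}\label{eq:chain}
T_j(NN')=\bigcup\bigl\{T_k(N):\ (gN)_kN'_{kj}=(gNN')_j\bigr\}.
\end{equation}
Let $\F(N)$ be the family of all nonempty unions of sets $T_j(N)$. It is empty exactly when
$gN=0$, and \eqref{eq:chain} gives $\F(NN')\subset\F(N)$. We abbreviate $\F(A(w))$ to $\F(w)$.

Let $m$ be the least positive integer for which the words with $|\F(w)|=m$ have positive
measure. It exists by \eqref{eq:connect}. The next two parts show that $m=1$.

\subsubsection{A relation between the densities}\label{sec:relation}
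A \emph{relation} is a vector $c\in[0,\infty)^K$ together with a partition $I,J$ of its support
such that \eqref{eq:bal} holds, a maximum over the empty set being $0$. Assume that $m\ge2$,
and fix $l\in S$. We construct a relation with $c_l>0$.

Start from the words with $|\F(w)|=m$ and, using \eqref{eq:connect}, append words that lead to
a state $k$ with $p_{kl}>0$. This gives a set of words, of positive measure, with
$(gA(w)\PP)_l>0$ and $0<|\F(w)|\le m$. The words with $0<|\F(\cdot)|<m$ form a null set in
each length. By Fubini's theorem we can therefore fix a word $w$ such that
$A(w)\in\Sigma$, $(gA(w)\PP)_l>0$, $|\F(w)|=m$, and a.e.\ letter $x$ has the property
\begin{equation}\label{eq:stable}
\F(wxw')\in\{\emptyset,\F(w)\}\qquad\text{for a.e.\ word $w'$ of each length.}
\end{equation}

Choose $N\in\Sigma$ with a positive entry in $\{l\}\times R$, and put
\[
u=gA(w)\PP,\qquad Z=NW,\qquad c_i=u_i\max_{j\in C}\frac{Z_{ij}}{g_j}.
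\]
Then $Z\in\Sigma$ and $c_l>0$. Let $T^*$ be a member of $\F(w)$ that is minimal under
inclusion. For $u_i>0$, the set $T_i=T_i(A(w)\PP)$ belongs to $\F(w)$. Define
\[
I=\{i:\ c_i>0,\ T_i=T^*\},\qquad J=\{i:\ c_i>0,\ T_i\ne T^*\}.
\]
Note that $c$, $I$ and $J$ have been chosen without reference to any letter $x$.

Let $x$ satisfy \eqref{eq:stable} and $A(x)\in\Sigma\cup\{0\}$, as a.e.\ letter does. We show
that the two maxima in \eqref{eq:bal} agree at $x$. Put
\[
\varphi=\max_{i\in S}c_if_i(x)=\max_{j\in C}\frac{(uD(x)Z)_j}{g_j}.
\]
We may assume that $\varphi>0$. Then $uD(x)Z=g\,[A(w)A(x)N]\,W$ is nonzero, so by
\eqref{eq:inv} it is a multiple of $g$, namely $\varphi g$. In other words,
\begin{equation}\label{eq:allj}
\max_{i\in S}u_if_i(x)Z_{ij}=\varphi g_j\qquad\text{for every }j\in C.
\end{equation}
Since $u_iZ_{ij}\le c_ig_j$, every maximizer $i$ in \eqref{eq:allj} has $c_if_i(x)=\varphi$.

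Suppose that the two maxima in \eqref{eq:bal} differ at $x$, and let $U\in\{I,J\}$ give the
larger one. Then for every $j\in C$ all maximizers in \eqref{eq:allj} lie in $U$. This is a
finite system of strict inequalities. So it persists when $Z$ is replaced by any
$A(w')\approx_\kappa Z$, provided that $\kappa$ is close enough to $1$. Such words $w'$ have
positive measure, because $Z\in\Sigma$. For each of them, $gA(wxw')=uD(x)A(w')$ has support
$C$. Apply \eqref{eq:chain} to the factors $A(w)\PP$ and $D(x)A(w')$. It shows that every member
of the nonempty family $\F(wxw')$ is a union of sets $T_i$ with $i\in U$.

If $U=I$, then $\F(wxw')=\{T^*\}$, which differs from $\F(w)$ because $m\ge2$. If $U=J$, then
none of these $T_i$ is contained in $T^*$, by the minimality of $T^*$, and so
$T^*\notin\F(wxw')$. Both cases contradict \eqref{eq:stable}. Thus $(c,I,J)$ is a relation.

\subsubsection{Combining the relations}
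Still assuming $m\ge2$, take a relation $(c,I,J)$ whose support $U=I\cup J$ is as large as
possible. Suppose that $l\notin U$, and take a relation $(c',I',J')$ with $c'_l>0$. Let
$\varphi(x)$ and $\varphi'(x)$ be the common values in \eqref{eq:bal} for the two relations.
Choose $\epsilon>0$ with $\epsilon c'_i\le c_i$ for all $i\in U$, and put
\[
c''=\max(c,\epsilon c'),\qquad I''=I\cup(I'\setminus U),\qquad J''=J\cup(J'\setminus U).
\]
For $i\in U$ we have $c''_i=c_i$ and $\epsilon c'_if_i\le\varphi$ a.e. Hence, a.e.,
\[
\max_{i\in I''}c''_if_i
=\max\Bigl(\varphi,\ \max_{i\in I'\setminus U}\epsilon c'_if_i\Bigr)
=\max(\varphi,\epsilon\varphi'),
\]
and the same holds for $J''$. This is a relation with a larger support, which is impossible.
So $U=S$. Both $I$ and $J$ are nonempty since $\max_if_i>0$ a.e., and thus the densities are
balanced. This contradicts the hypothesis. Therefore $m=1$.

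\subsubsection{Cuts have positive measure}
Since $m=1$, there is a set $E$ of words, of positive measure, such that $\F(s)$ consists of a
single set $T=T(s)$ for each $s\in E$. Fix $s\in E$, and let $\kappa^{-1}g\le z\le\kappa g$. If
$\kappa>1$ is close enough to $1$, then for each $j$ with $(gA(s))_j>0$ the maximum of
$z_iA(s)_{ij}$ is attained in $T$. For $i\in T$ we have $z_iA(s)_{ij}=(z_i/g_i)(gA(s))_j$. Thus
$zA(s)=\bigl(\max_{i\in T}z_i/g_i\bigr)\,gA(s)$, and so
\begin{equation}\label{eq:local}
z\approx_\kappa g\quad\Longrightarrow\quad zA(s)\text{ is a positive multiple of }gA(s).
\end{equation}
Passing to a subset of $E$ of positive measure, we may use one $\kappa$ for all $s\in E$.

We deduce that $d=1$. Take $s\in E$ with $A(s)\in\Sigma$, and take $N\in\Sigma$ with
$gA(s)NW\ne0$. Let $\theta$ and $\sigma$ be given by \eqref{eq:inv} for the matrix $A(s)N$.
Choose $j\in C$ and $b$ with $g^b_j=g_j$, and put $z=\max(g/\kappa,\,g^{\sigma^{-1}(b)})$. By
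\eqref{eq:inv},
\[
zA(s)NW=\theta\max(g/\kappa,\,g^b).
\]
By \eqref{eq:local} and \eqref{eq:inv}, this vector is a multiple of $g$. Its $j$th coordinate
shows that $\max(g/\kappa,g^b)=g$, and so $g^b=g$. Now \eqref{eq:anti} gives $d=1$.

All nonzero rows of $W$ are therefore multiples of $g$. If $A(w)\approx_\kappa W$, then every
nonzero row $z$ of $A(w)$ satisfies $z\approx_\kappa g$. By \eqref{eq:local}, $ws$ is then a cut
for every $s\in E$. As $W\in\Sigma$, the cuts have positive measure. Lemma~\ref{lem:cut} now
gives the Viterbi process and the bound \eqref{eq:exp}.

\subsubsection{From cuts to funnels}
Fix $l\in S$. Extending cuts by means of \eqref{eq:connect}, we obtain two sets of cuts of
positive measure, $E'_l$ and $E''_l$, with the following properties. Column $l$ of $A(w')\PP$ is
nonzero for $w'\in E'_l$, and row $l$ of $A(w'')$ is nonzero for $w''\in E''_l$. For such words
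write
\[
(A(w')\PP)_{ih}=\alpha'_i\beta'_h,\qquad A(w'')_{hj}=\alpha''_h\beta''_j,\qquad
c_h=\beta'_h\alpha''_h,
\]
so that $c_l>0$. On the word $w'xw''$, consider the paths from $i$ to $j$ that are in state $h$
at the position of $x$. Their largest weight is $\alpha'_i\,c_hf_h(x)\,\beta''_j$. So if
$\max_hc_hf_h(x)>0$, the word is a funnel at that position for any maximizer $h$, and it is a
strong funnel if the maximizer is unique. The maximum is positive whenever $f_l(x)>0$. Hence
funnels have positive measure.

Suppose that the strong funnels form a null set in each length. Then Fubini's theorem gives,
for each $l$, a vector $c^l$ with $c^l_l>0$ such that $\max_hc^l_hf_h(x)$ is zero or attained at
least twice for a.e.\ $x$. The vector $c=\max_lc^l$ is strictly positive. For a.e.\ $x$, the
maximum $\max_hc_hf_h(x)=\max_l\max_hc^l_hf_h(x)$ is positive, and hence attained by at least
two states. So the densities are tied.

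We conclude that, for some $l$, $k$ and $M$, the $(l,k)$-funnels of length $M$ have positive
measure. If the densities are not tied, the same is true of strong funnels.

\subsubsection{A product set}
Call $\theta>0$ an \emph{atom} of $f_i/f_j$ if $\{x:f_i(x)=\theta f_j(x)>0\}$ has positive
measure. The \emph{type} of a letter $x$ records which densities vanish at $x$, which of the
ratios $f_i(x)/f_j(x)$ are atoms, and the values of those ratios. There are countably many
types. Let $B(x,\kappa)$ be the set of letters $x'$ of the same type as $x$ such that
$\kappa^{-1}f_i(x)\le f_i(x')\le\kappa f_i(x)$ for all $i$. Almost every word $x_{1:M}$ has the
following two properties.
\begin{itemize}
\item $B(x_t,\kappa)$ has positive measure for all $t$ and all $\kappa>1$. This follows by
applying, within each type, the separability argument of \S\ref{sec:sigma}.
\item If two paths $y,y'$ have the same positive weight, then
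$f_{y_t}(x_t)/f_{y'_t}(x_t)$ is an atom of $f_{y_t}/f_{y'_t}$ for every $t$. Indeed, once the
other letters are fixed, equality of the weights prescribes the value of this ratio. A
prescribed value that is not an atom is taken only on a null set.
\end{itemize}
Choose an $(l,k)$-funnel $x_{1:M}$ with both properties, and choose it strong if the densities
are not tied. Put $B_t=B(x_t,\kappa)$ and $B=B_1\times\cdots\times B_M$. On every word of $B$,
the same paths have weight zero as on $x_{1:M}$. Paths with equal weights on $x_{1:M}$ still have
equal weights, by the second property. If $\kappa$ is close to $1$, strict inequalities between
weights persist too. So all words of $B$ have the same optimal paths. By
Lemma~\ref{lem:funnel} they are $l$-barriers of order $r=M-k$, and they are strong if $x_{1:M}$
is a strong funnel.

Let $y$ be an optimal path with $y_k=l$, and put $q_{1:M}=y_{1:M}$. Its transitions have
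positive probability and $f_{q_t}>0$ on $B_t$. This gives \eqref{eq:pos}, with $q_{M-r}=l$.

\subsubsection{Separation and conclusion}
Call a pair consisting of a product set and a state sequence of the same length
\emph{admissible} if it satisfies \eqref{eq:pos}. By irreducibility, two admissible pairs can be
joined into one by inserting connecting states, each with the factor $\X$.

Since the densities are not balanced, the $P_i$ are not all equal. So there is a set $G\subset\X$
with $0<\P(X_1\in G)<1$. For each $n\ge1$, the indicators of $\{X_1\in G\}$ and
$\{X_{1+n}\in G\}$ differ with positive probability. Otherwise stationarity would give
$\P(X_1\in G,\,X_{1+jn}\in G)=\P(X_1\in G)$ for all $j$, whereas the left side tends to
$\P(X_1\in G)^2$ by aperiodicity. Thus there is an admissible pair of length $n+1$ whose first
and last factors are disjoint.

Join these pairs, for $n=1,\ldots,r$, in front of $(B,q)$. Adding letters in front of a barrier
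gives a barrier of the same order, for the same state, and preserves the property of being
strong. For each $n\le r$, the new product set has two disjoint factors at distance $n$. So two
of its words cannot occur at distance $n$, and the barriers are separated. This completes the
proof.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:conv}}
\subsubsection{Nodes imply (R)}\label{sec:necR}
Suppose that, for some $u$, $l$ and $r$, the observation $X_u$ is an $l$-node of order $r$ with
positive probability. The law of $X_{1:n}$ is absolutely continuous with respect to $\mu^n$, and
$A(X_{1:n})\ne0$ a.s. So there is a word $x_{1:u+r+1}$ that satisfies \eqref{eq:node} and whose
matrix $Z=A(x_{1:u+r+1})$ is in $\Sigma$.

Since $\pi>0$ and $\PP$ has no zero column, $\delta_u(i)>0$ exactly when column $i$ of
$A(x_{1:u})$ is nonzero. Let column $j$ of $Z$ be nonzero. Then $f_j(x_{u+r+1})>0$ and
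$\delta_u(i)p^{(r)}_{ij}(u)>0$ for some $i$. By \eqref{eq:node}, this also holds for $i=l$. In
particular we can fix $k$ with $A(x_{1:u})_{kl}>0$, and then $Z_{kj}>0$ for every such $j$. So
the support of row $k$ of $Z$ contains the supports of all its rows.

Take $N\in\Sigma$ with the fewest nonzero rows, and let $R$ be the set of their indices. Every
nonzero product $NN'$ with $N'\in\Sigma$ has the same set $R$. Given $i\in R$, choose
$N'\in\Sigma$ with $(NN')_{ik}>0$. In $NN'Z$, the support of row $i$ contains the supports of
all rows. Inclusions between supports of rows are preserved by multiplication on the right.
So we may replace $N$ by $NN'Z$ and repeat the step for each $i\in R$ in turn. We end with a
matrix in $\Sigma$ whose nonzero rows all have the same support. This gives (R), and proves (a).

\subsubsection{A transition matrix for balanced densities}
Let \eqref{eq:bal} hold with $\sum_ic_i=1$, and let $\varphi(x)$ be the common value of its two
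sides, which is positive a.e. Call $I$ and $J$ the two \emph{classes}. Let $S_i$ be the class
containing $i$, and put $\gamma_i=\sum_{j\in S_i}c_j$. Fix $0<\eta<\min_i\gamma_i$, and take
numbers $\eta_i\in(0,\gamma_i)$ with
\begin{equation}\label{eq:eta}
\sum_{j\in S_i}c_j\eta_j=\eta\gamma_i\qquad\text{for all }i.
\end{equation}
For instance, all $\eta_i$ may equal $\eta$. Define
\[
h_i=1-\eta_i,\qquad
b_{ij}=\begin{cases}1-\eta_i/\gamma_i,& j\in S_i,\\ 1,& j\notin S_i,\end{cases}\qquad
p_{ij}=\frac{b_{ij}c_jh_j}{(1-\eta)h_i},\qquad \pi_i=\frac{c_ih_i}{1-\eta}.
\]
By \eqref{eq:eta}, $\sum_{j\in S_i}c_jh_j=(1-\eta)\gamma_i$. Hence $\sum_i\pi_i=1$ and
$\sum_jb_{ij}c_jh_j=(1-\eta)h_i$, so $\PP$ is a strictly positive stochastic matrix. Also
$\sum_ic_ib_{ij}=1-\eta$ by \eqref{eq:eta}, so $\pi$ is its stationary distribution. The
likelihood telescopes to
\begin{equation}\label{eq:tele}
\Lambda(q;x_{1:n})=(1-\eta)^{-n}\,h_{q_n}\prod_{t=1}^nc_{q_t}f_{q_t}(x_t)
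\prod_{t=1}^{n-1}b_{q_tq_{t+1}}.
\end{equation}

Call a path \emph{alternating} if it changes class at every step. The last product in
\eqref{eq:tele} equals $1$ for alternating paths and is smaller for all others. Almost surely,
the first product has the same positive maximum $\prod_t\varphi(x_t)$ along every prescribed
sequence of classes.

Fix $u$, $r$ and $j$. The number $\delta_u(i)p^{(r)}_{ij}(u)$ is the maximum of \eqref{eq:tele},
with $n=u+r+1$ and the factor $f_{q_n}(x_n)$ omitted, over paths with $q_u=i$ and $q_n=j$. Its
maximum over $i$ is attained only by alternating paths. The maximizing states $i$ therefore lie
in one class when $j\in I$, and in the other class when $j\in J$. No state $l$ satisfies
\eqref{eq:node}, so there are no nodes.

Now let $K\ge3$, and assume without loss of generality that $|I|\ge2$. Choose $i_0\in I$ for
which $G=\{x:c_{i_0}f_{i_0}(x)=\varphi(x)\}$ has positive measure. Keep $\eta_j=\eta$ on $J$.
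Take $\eta_{i_0}<\eta$, and raise the other $\eta_i$, $i\in I$, so that \eqref{eq:eta} holds. Make
these changes small enough that
\[
\max_ih_i\cdot\max_i(1-\eta_i/\gamma_i)<\min_ih_i.
\]
By \eqref{eq:tele}, every alignment is then alternating. If $x_n\in G$, every alignment of
$x_{1:n}$ ends in $I$, because $h_{i_0}>h_j$ for all $j\in J$. It therefore begins in $I$ if $n$
is odd, and in $J$ if $n$ is even. Since $\PP$ is strictly positive, the conditional probability
of $X_n\in G$ given the past is bounded away from zero. So a.s.\ $X_n\in G$ for infinitely many
odd $n$ and infinitely many even $n$, and no infinite alignment exists. This proves (b).

\subsubsection{A transition matrix for tied densities}
Normalize the constants in the definition of tied densities so that $\sum_ic_i=1$, and put
$p_{ij}=c_j$. Then $\delta_u(i)p^{(r)}_{ij}(u)$ equals $c_if_i(x_u)$ times an a.s.\ positive
factor that does not depend on $i$. Its maximum over $i$ is a.s.\ attained at least twice. This
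proves (c).\hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:explicit}}
Put $a_{ij}=p_{ij}/c_j$, and let $\bar a$ be the geometric mean of $a$ over the cycle $s$. A
closed walk decomposes into simple cycles. So the product of $a$ over a closed walk of length $k$
is at most $\bar a^k$, with equality if the walk follows $s$. Let $y_{0:2n+2}$ be an optimal path
on a word in the stated set.

First we show that $y$ meets $s$ in the window $\{t+1,\ldots,t+n\}$, both for $t=0$ and for
$t=n+1$. The product of those factors of the weight that involve the states in the window is
\[
\frac{p_{y_ty_{t+1}}\,p_{y_{t+n}y_{t+n+1}}}{p_{y_{t+n}y_{t+1}}}\cdot
\Bigl(a_{y_{t+n}y_{t+1}}\prod_{k=t+2}^{t+n}a_{y_{k-1}y_k}\Bigr)\cdot
\prod_{k=t+1}^{t+n}c_{y_k}f_{y_k}(x_k).
\]
Let $F=\prod_{k=t+1}^{t+n}c_{s_k}f_{s_k}(x_k)>0$. If $y_k\ne s_k$ throughout the window, the
display is at most $p^{-1}\bar a^n(1-\epsilon)^nF$. Replacing $y$ by $s$ in the window makes it
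at least $p^2\bar a^nF$, because $L$ divides $n$. This is strictly larger, contrary to the
optimality of $y$.

Thus $y$ agrees with $s$ at some times $t_1<n+1<t_2$. Close the segments $y_{t_1:t_2}$ and
$s_{t_1:t_2}$ by the same arc of the cycle. The bound for closed walks shows that the product of
$a$ along the first segment is at most that along the second. If the segments differ, the product
of the numbers $c_{y_k}f_{y_k}(x_k)$ along the first is also strictly smaller than along the
second. So optimality forces $y_{n+1}=s_{n+1}$, and Lemma~\ref{lem:funnel} applies. Finally,
$n\le3\epsilon^{-1}\log(1/p)+L$ and $L\le K$.\hfill$\blacksquare$

\section{Conclusion}\label{sec:end}
The barrier theorem of \cite{LK} needs no condition linking the emission densities to the
values of the transition probabilities. Barriers can be absent for only two reasons: the zeros
of the model violate (R), or the densities satisfy the identity \eqref{eq:bal}. The first
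always excludes nodes. The second excludes them for a suitable positive transition matrix,
and for $K\ge3$ it excludes the Viterbi process as well. The assumption $P_1\ne P_2$ of the
two-state theory is the simplest instance of this criterion.

Three questions are not settled here. First, outside the setting of
Proposition~\ref{prop:explicit} we have no bound on the length of the barrier or on the
constants in \eqref{eq:exp}. Second, for balanced densities we exhibit transition matrices
without a Viterbi process, but we do not describe all of them. Third, when (R) fails,
Example~\ref{ex:five} shows that an infinite alignment need not exist, but we do not
characterize the models in which it does.

\begin{thebibliography}{99}
\bibitem{AVT} J.~Lember and A.~Koloydenko, ``The adjusted Viterbi training for hidden Markov
models,'' \emph{Bernoulli}, vol.~14, no.~1, pp.~180--206, 2008.

\bibitem{CR} A.~Caliebe and U.~R\"osler, ``Convergence of the maximum a posteriori path
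estimator in hidden Markov models,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~7,
pp.~1750--1758, 2002.

\bibitem{Cal} A.~Caliebe, ``Properties of the maximum a posteriori path estimator in hidden
Markov models,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~1, pp.~41--51, 2006.

\bibitem{LK} J.~Lember and A.~Koloydenko, ``A constructive proof of the existence of Viterbi
processes,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~4, pp.~2017--2033, 2010;
arXiv:0804.2138.

\bibitem{LS} J.~Lember and J.~Sova, ``Existence of infinite Viterbi path for pairwise Markov
models,'' \emph{Stochastic Process. Appl.}, vol.~130, no.~3, pp.~1388--1425, 2020;
arXiv:1708.03799.

\bibitem{LSreg} J.~Lember and J.~Sova, ``Regenerativity of Viterbi process for pairwise Markov
models,'' \emph{J. Theoret. Probab.}, vol.~34, 2021; arXiv:2103.11821.

\bibitem{K2} J.~Lember and A.~Koloydenko, ``Infinite Viterbi alignments in the two state hidden
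Markov models,'' arXiv:0711.0928, 2007.

\bibitem{ChR} P.~Chigansky and Y.~Ritov, ``On the Viterbi process with continuous state
space,'' \emph{Bernoulli}, vol.~17, no.~2, pp.~609--627, 2011.

\bibitem{WJD} N.~Whiteley, M.~W. Jones, and A.~P.~F. Domanski, ``The infinite Viterbi alignment
and decay-convexity,'' \emph{Bernoulli}, vol.~30, no.~1, pp.~252--277, 2024.

\bibitem{Kai} T.~Kaijser, ``A limit theorem for partially observed Markov chains,''
\emph{Ann. Probab.}, vol.~3, no.~4, pp.~677--696, 1975.

\bibitem{GM} M.~Gondran and M.~Minoux, ``Linear algebra in dioids: a survey of recent
results,'' \emph{Ann. Discrete Math.}, vol.~19, pp.~147--164, 1984.

\bibitem{AGG} M.~Akian, S.~Gaubert, and A.~Guterman, ``Linear independence over tropical
semirings and beyond,'' in \emph{Tropical and Idempotent Mathematics}, Contemp. Math.,
vol.~495. Amer. Math. Soc., 2009, pp.~1--38; arXiv:0812.3496.

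\bibitem{Mai} J.~Mairesse, ``Products of irreducible random matrices in the $(\max,+)$
algebra,'' \emph{Adv. Appl. Probab.}, vol.~29, no.~2, pp.~444--477, 1997.

\bibitem{Mer1} G.~Merlet, ``Memory loss property for products of random matrices in the
max-plus algebra,'' \emph{Math. Oper. Res.}, vol.~35, no.~1, pp.~160--172, 2010.

\bibitem{Mer2} G.~Merlet, ``Semigroup of matrices acting on the max-plus projective space,''
\emph{Linear Algebra Appl.}, vol.~432, pp.~1923--1935, 2010.

\bibitem{AQ} M.~Allahbakhshi and A.~Quas, ``Class degree and relative maximal entropy,''
\emph{Trans. Amer. Math. Soc.}, vol.~365, pp.~1347--1368, 2013.
\end{thebibliography}
\end{document}
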